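# A Consistency Relation for Quantum Clocks in the Primordial Trispectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the clock signals of the tree-level trispectrum for an inflaton mixed with any number of heavy scalars, to all orders in the mixing and for arbitrary sound speeds. Let $X$ be the normalized complex ratio of the collapsed trispectrum signal to the square of the squeezed bispectrum signal. For one heavy field of frequency $\mu$ we show that $X=1+\xi(1-i\sinh\pi\mu)$ with $\xi>0$, whatever the mixing, speeds and interactions. The phase of $X$ therefore fixes its modulus, and $|X|>1$. With several heavy fields, a convex combination of the ratios obeys a relation of the same form. For one field we also calculate $\xi$. If the inflaton is the faster field, there are infinitely many masses at which the clock disappears from the bispectrum but survives in the collapsed trispectrum.

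## 1 Introduction

Correlations among the primordial fluctuations record which fields were present during inflation. In quasi-single field inflation (QSFI) [1], a massive scalar mixes with the inflaton. If it is heavy enough, the soft limits of correlators oscillate in the logarithm of a momentum ratio. These "clock signals" measure both the mass [2] and the expansion history [3].

Chen, Chua, Guo, Wang, Xianyu and Xie [4] used the mixed propagator of [5] to find the clock signals in the triangular and collapsed limits of the trispectrum. They allowed general sound speeds and worked at lowest order in the mixing. They noticed that the collapsed signal is nearly the square of the squeezed bispectrum signal, and they left strong mixing open.

The strongly mixed theory [6] has since been solved at the linear level and its bispectrum computed, both for equal sound speeds [7–9] and for unequal ones [10]. For the trispectrum, the closest work is that of Ahmed, Banik and Hasan [11], who take one massive field with a cubic self-coupling and unit sound speeds. They show that the squeezed bispectrum fixes the leading collapsed signal, including its phase. For mixing $\kappa$ and frequency $\mu$ in Hubble units, they obtain the amplitude ratio

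$$|X|=\frac{\sqrt{\cosh\pi(\mu+\kappa)\,\cosh\pi(\mu-\kappa)}}{2\sinh^2(\pi\kappa/2)}. \tag{1}$$

Within that model, (1) measures $\kappa$. We ask what holds when the mixing, the speeds, the interactions and the number of fields are all unknown. For light fields the answer is the Suyama–Yamaguchi inequality [12, 13]. Positivity also constrains heavy-field exchange [14]. However, an oscillation has no fixed sign, so the usual Cauchy–Schwarz argument does not bound its amplitude from below.

We obtain three results.

- We give a consistency relation and a Suyama–Yamaguchi inequality for clock signals, Eqs. (23)–(25). They hold for arbitrary mixing, sound speeds and local interactions, and (23) holds for any number of heavy scalars.
- We calculate $X$ exactly in the model of [4], Eqs. (29) and (30). At equal speeds this reproduces (1), and we claim nothing new for that value.
- We determine when the bispectrum loses its clock signal at finite mixing, and show that the trispectrum keeps one.

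Our main tool is a reflection property of the Bunch–Davies modes. It is a form of the Hermitian analyticity behind the cosmological optical theorem [15] and the reality and factorization theorems of [16]. We also use the factorization of nonlocal signals [2, 17], which we rederive for the mixed system.

Sec. 2 sets up the exact propagators and reviews the bispectrum. Sec. 3 treats the trispectrum and derives the results above. Sec. 4 discusses their use and their limits.

## 2 Quantum Clocks at Arbitrary Mixing

We set $H=1$, so that $a=-1/\tau$. The fluctuations $\Phi=(\phi,\sigma_1,\dots,\sigma_N)$ have the quadratic Lagrangian

$$\mathscr L_2=\frac{a^2}{2}\big(\Phi'\cdot\Phi'-\partial_i\Phi\cdot C\,\partial_i\Phi\big)-\frac{a^4}{2}\,\sigma\cdot m^2\sigma+a^3\phi'\,\kappa\cdot\sigma . \tag{2}$$

The constant real symmetric matrix $C$ is positive definite, and its eigenvalues $c_j^2$ are the squared sound speeds. We assume that all the massive fields are heavy. This means that, after a rotation of $\sigma$,

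$$m_{\rm eff}^2\equiv m^2+\kappa\kappa^T=\operatorname{diag}\big(\tfrac94+\mu_I^2\big),\qquad \mu_I>0 .$$

The curvature perturbation $\zeta$ is a constant times the late-time value of $\phi$.

The interaction Hamiltonian density is $a^4$ times any finite sum of cubic and quartic monomials with constant real coefficients, invariant under rotations and reflections. The allowed factors are $\sigma_I$, $\dot\sigma_I$, $\dot\phi$, and gradients $a^{-1}\partial_i$ of these and of $\phi$. This includes all the cubic and quartic couplings of [4], where $N=1$ and $C=\operatorname{diag}(c_\phi^2,c_\sigma^2)$. We treat (2) exactly and the interactions at tree level.

### 2.1 Diagrammatics with Exact Mixed Propagators

Let $z=-k\tau$, $\theta=z\,d/dz$ and $p=\theta\phi-\kappa\cdot\sigma$. The mode equations are

$$(\theta-3)p+z^2(C\Phi)_\phi=0,\qquad \theta(\theta-3)\sigma+m_{\rm eff}^2\sigma+\kappa p+z^2(C\Phi)_\sigma=0 . \tag{3}$$

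They conserve the symplectic form

$$\omega(u,v)=z^{-3}\big(\phi_up_v-p_u\phi_v+\sigma_u\cdot\theta\sigma_v-\sigma_v\cdot\theta\sigma_u\big)$$

and the Klein–Gordon product $(u,v)=-i\,\omega(\bar u,v)$.

**Late times.** The exponents at $z=0$ are

$$\Delta_0=0,\qquad \Delta_3=3,\qquad \Delta_{I\pm}=\tfrac32\pm i\mu_I .$$

The equations depend only on $z^2$, and no two exponents differ by a nonzero even integer. There is therefore a basis of solutions $f_A$ such that $z^{-\Delta_A}f_A$ is entire in $z^2$. We normalize the leading terms by $\phi=1$ for $f_0$, by $p=z^3$ for $f_3$, and by $\sigma_J=\delta_{IJ}z^{\Delta_{I\pm}}/\sqrt{2\mu_I}$ for $f_{I\pm}$. Complex conjugation sends $f_A$ to $f_{\bar A}$, where the bar exchanges $I+$ and $I-$.

Since $\omega$ is constant, its only nonzero pairings are $\omega(f_0,f_3)=1$ and $\omega(f_{I-},f_{I+})=i$. For $u=\sum_A\alpha_Af_A$ this gives

$$(u,u)=2\operatorname{Im}(\bar\alpha_0\alpha_3)+|\alpha_+|^2-|\alpha_-|^2,\qquad \alpha_\pm\in\mathbb C^N . \tag{4}$$

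**Early times.** For $\Psi=\Phi/z$, Eq. (3) reads $\partial_z^2\Psi+C\Psi=O(z^{-1})\partial_z\Psi+O(z^{-2})\Psi$. As a first-order system it has a diagonalizable leading matrix with eigenvalues $\pm ic_j$.

We use the splitting theorem [18]. In any sector of opening less than $\pi$, a holomorphic transformation with an invertible limit at infinity brings such a system to block-diagonal form, with one block for each distinct eigenvalue. Each block has the form $\partial_zY=(\pm ic+O(1/z))Y$. Its solutions are thus bounded above and below by $|e^{\pm icz}|$ times powers of $|z|$.

Take a sector containing $0\le\arg z\le\pi/2$. On the real axis, different blocks oscillate at different frequencies, so they are orthogonal in the conserved product. Conjugation exchanges $c$ and $-c$, and the product is positive on the $e^{+icz}$ blocks.

The Bunch–Davies modes $u_j=\sum_A\alpha_{jA}f_A$ form an orthonormal basis of these positive blocks. Their span $L$ has dimension $N+1$, and $\omega$ vanishes on it. The bounds above show that

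$$L=\{\text{solutions of (3) that decay along } z=iy,\ y\to+\infty\}. \tag{5}$$

**Propagators.** The Wightman function is

$$\langle\Phi(\tau)\Phi^T(\tau')\rangle'=\frac1{k^3}\sum_{A,B}W_{AB}f_A(z)f_B^T(z'),\qquad W_{AB}=\sum_j\alpha_{jA}\overline{\alpha_{j\bar B}} . \tag{6}$$

Completeness of the $u_j$ and $\bar u_j$ means that $u=-i\sum_{A,B}(W_{AB}-W_{BA})f_A\,\omega(f_B,u)$ for every solution $u$. Hence $W$ is symmetric apart from

$$W_{30}-W_{03}=i,\qquad W_{I+,I-}-W_{I-,I+}=1 . \tag{7}$$

We need three sets of entries,

$$P=W_{00},\qquad b_I=W_{I+,0},\qquad M_{IJ}=W_{I+,J+}.$$

The power spectrum of $\phi$ is $\mathcal P(k)=P/k^3$.

On the branch $\mathsf a=\pm$ of the in-in contour we rotate to $\tau=i\mathsf ay$, and write $f_A^{\mathsf a}(y)=f_A(-i\mathsf ay)$. Each vertex then carries $-\sum_{\mathsf a}\int_0^\infty dy/y^4$. An external line is $k^{-3}\mathcal G_{\mathsf a}(ky)$ and an internal line is $k^{-3}\mathcal D_{\mathsf{ab}}(ky,ky')$, where

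$$\mathcal G_-=\overline{\mathcal G_+}=\sum_AW_{A0}f_A^-,\qquad \mathcal D_{\mathsf{ab}}(y,y')=\sum_{A,B}\big(W_{(AB)}+\epsilon_{\mathsf{ab}}W_{[AB]}\big)f_A^{\mathsf a}(y)f_B^{\mathsf b}(y')^T . \tag{8}$$

Here $\epsilon_{-+}=-\epsilon_{+-}=1$ and $\epsilon_{--}=-\epsilon_{++}=\operatorname{sgn}(y-y')$. The $\sigma$ component of $\mathcal G$ is the mixed propagator of [4, 5] with all mixing insertions summed.

The three- and four-point integrals converge absolutely. At large $y$, external lines decay exponentially. Internal lines grow at most as a power, because the operator ordering always pairs the growing exponential with the smaller argument.

At small $y$, a single gradient of $\phi$ contributes $O(y)$, and every other factor contributes $O(y^{3/2})$ or less. Three single gradients cannot form an invariant under rotations and reflections. Each vertex therefore behaves no worse than $dy/\sqrt y$. The same bounds hold on the intermediate rays, which justifies the rotation.

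### 2.2 Reflection and the Late-Time State

Eq. (3) is real and even in $z$. The map $(Ru)(z)=\overline{u(-\bar z)}$, defined in the upper half plane, therefore sends solutions to solutions. On the imaginary axis it is complex conjugation, so (5) gives $RL=L$. In components, $(R\alpha)_A=e^{-i\pi\Delta_A}\overline{\alpha_{\bar A}}$, and in particular

$$(R\alpha)_0=\bar\alpha_0,\qquad (R\alpha)_\pm=iD^{\pm1}\bar\alpha_\mp,\qquad D=\operatorname{diag}(e^{\pi\mu_I}). \tag{9}$$

We draw three consequences.

First, let $L_0\subset L$ be the subspace with $\alpha_0=0$. By (4), its nonzero elements satisfy $|\alpha_+|>|\alpha_-|$. Hence $\dim L_0=N$, $P>0$, and $\alpha_-=Z\alpha_+$ on $L_0$ for a matrix $Z$ of norm less than one. This matrix is symmetric because $\omega$ vanishes on $L$.

The solution $v=\sum_j\bar\alpha_{j0}u_j=\sum_AW_{A0}f_A$ obeys $(v,u)=\alpha_0$ for all $u\in L$. It is thus orthogonal to $L_0$, and $(v,v)=P$. By (6) and (7), its components are $v_+=b$ and $v_-=\bar b$.

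Now evaluate (6) using $v/\sqrt P$ together with an orthonormal basis of $L_0$. The $\alpha_+$ components of that basis form the columns of a matrix $Q$ with $Q^\dagger(1-\bar ZZ)Q=1$. They contribute $Q(ZQ)^\dagger$ to $M$, so

$$M=\frac{bb^T}{P}+G\bar Z,\qquad G=(1-\bar ZZ)^{-1}. \tag{10}$$

Second, $R$ preserves $L_0$. By (9) this means $ZD\bar Z=D^{-1}$, or

$$Z=iD^{-1/2}SD^{-1/2},\qquad S\ \text{symmetric and unitary}. \tag{11}$$

Third, $v-Rv$ lies in $L_0$. Define

$$F=\big(D^{1/2}+iD^{-1/2}\big)\,b/\sqrt P . \tag{12}$$

Then (9) gives

$$(v-Rv)_+=-i\sqrt P\,D^{1/2}F,\qquad (v-Rv)_-=\sqrt P\,D^{-1/2}\bar F . \tag{13}$$

The condition $\alpha_-=Z\alpha_+$ becomes

$$\bar F=SF. \tag{14}$$

This has the form of Watson's final-state theorem [19]. It ties the phases of the inflaton–clock correlations $b_I$ to those of the correlations among the clocks.

### 2.3 Bispectrum

Let $V_A(q;k_1,k_2)$ be the sum of all cubic vertices with two external lines $k_1,k_2$ and with the third line replaced by $f_A^{\mathsf a}(qy)$. For the coupling $\lambda_3\sigma^3/6$ with $N=1$, taking $\sigma$ components,

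$$V_A=-\frac{\lambda_3}{(k_1k_2)^3}\sum_{\mathsf a}\int_0^\infty\frac{dy}{y^4}\,\mathcal G_{\mathsf a}(k_1y)\,\mathcal G_{\mathsf a}(k_2y)\,f_A^{\mathsf a}(qy). \tag{15}$$

Gradients in other vertices add only polynomials in $(qy)^2$, $(k_1y)^2$ and $(k_2y)^2$. The even entire function $z^{-\Delta_A}f_A$ is bounded by a power times $e^{c_{\max}|z|}$. Therefore

$$q^{-\Delta_A}V_A\ \text{ is analytic in } (q^2,k_1,k_2)\ \text{ for }\ c_{\max}|q|<c_{\min}(k_1+k_2). \tag{16}$$

Insert (8) for the soft line of $\langle\phi^3\rangle'$. The $A=0$ and $A=3$ terms contain only integer powers of $q$. The complete clock signal is $\sum_I\mathcal B_I+{\rm c.c.}$, where

$$\mathcal B_I(q,k_1,k_2)=q^{-3}\,b_I\,V_{I+}(q;k_1,k_2). \tag{17}$$

By scaling, $V_{I+}(q;k,k)\simeq\gamma_Ik^{-3}(q/k)^{3/2+i\mu_I}$ as $q\to0$. The modulus and phase of the constant $\gamma_I$ depend on the interactions.

## 3 Clock Signals in the Trispectrum

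Write $\mathcal T=\langle\phi^4\rangle'$ for the connected correlator and $k_s=|\mathbf k_1+\mathbf k_2|$. For the potential $\lambda_3\sigma^3/6+\lambda_4\sigma^4/24$, the rules above give

$$\begin{aligned}(k_1k_2k_3k_4)^3\,\mathcal T={}&-\lambda_4\sum_{\mathsf a}\int\frac{dy}{y^4}\prod_{i=1}^4\mathcal G_{\mathsf a}(k_iy)\\&+\lambda_3^2\Big[\sum_{\mathsf{a,b}}\int\frac{dy\,dy'}{k_s^3(yy')^4}\,\mathcal G_{\mathsf a}(k_1y)\mathcal G_{\mathsf a}(k_2y)\,\mathcal D_{\mathsf{ab}}(k_sy,k_sy')\,\mathcal G_{\mathsf b}(k_3y')\mathcal G_{\mathsf b}(k_4y')+(t,u)\Big].\end{aligned} \tag{18}$$

This holds for any mixing and sound speeds. The shape function of [4] is $T=(k_1k_2k_3k_4)^3\mathcal T/(16\pi^2P_\zeta P^2K^3)$, where $K=\sum_ik_i$ and $P_\zeta$ is the dimensionless curvature spectrum. The arguments below apply to all the interactions allowed in Sec. 2.

### 3.1 Triangular Limit

Let $k_1\to0$ and expand the soft line with (8). The soft line always shares its vertex with a hard external line. Each term therefore converges when $c_{\max}k_1<c_{\min}\min(k_2,k_3,k_4)$, and equals $k_1^{\Delta_A-3}$ times a function analytic in the momenta. The clock signal is

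$$\mathcal T_{\rm clock}=2\operatorname{Re}\sum_Ib_I\,k_1^{-3/2+i\mu_I}\big[U_I(k_2,k_3,k_4)+O(k_1)\big]. \tag{19}$$

For (18), $(k_2k_3k_4)^3U$ is the right-hand side with $\mathcal G_{\mathsf a}(k_1y)$ replaced by $(-i\mathsf ay)^{3/2+i\mu}/\sqrt{2\mu}$, evaluated at $\mathbf k_1=0$. As in the bispectrum, the factor $b_I$ multiplies every order of the soft expansion.

### 3.2 Collapsed Limit

Let $k_s\to0$ with the $k_i$, $k_t$ and $k_u$ nonzero. The contact diagram and the $t$- and $u$-channel diagrams are analytic in the momenta there.

In the $s$-channel, the time ordering in (8) multiplies only $W_{[AB]}$. By (7), this is nonzero only when $\Delta_A+\Delta_B=3$. The power $k_s^{\Delta_A+\Delta_B}$ then cancels the $k_s^{-3}$ of the propagator, and the bound used for (16) makes these terms analytic too. The rest factorizes:

$$\mathcal T=k_s^{-3}\sum_{A,B}W_{(AB)}\,V_A(k_s;k_1,k_2)\,V_B(k_s;k_3,k_4)+\text{analytic}. \tag{20}$$

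The terms $(I+,J+)$ oscillate in $\ln k_s$ at the sum frequency $\mu_I+\mu_J$. When $b_Ib_J\ne0$, Eq. (17) turns each of them into a product of bispectra:

$$\mathcal T_{IJ}=X_{IJ}\,\frac{\mathcal B_I(k_s,k_1,k_2)\,\mathcal B_J(k_s,k_3,k_4)}{\mathcal P(k_s)},\qquad X_{IJ}=\frac{PM_{IJ}}{b_Ib_J}. \tag{21}$$

This holds to all orders in $k_s$ within the domain (16). The ratio $X_{IJ}$ is the same for $\zeta$ as for $\phi$, and it is independent of the interactions. It can be read from the correlators whenever the signals are nonzero and their frequencies are distinct.

For $N=1$, the leading clock signal in the shape function is

$$T_{\rm clock}=\frac{1}{8\pi^2P_\zeta P^2}\Big(\frac{k_1k_3}{K^2}\Big)^{3/2}\operatorname{Re}\Big[M\gamma^2\Big(\frac{k_s^2}{k_1k_3}\Big)^{i\mu}\Big].$$

Its momentum dependence is fixed by $\mu$. At this order, the mixing and the speeds enter only through one complex constant.

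### 3.3 Consistency Relation

Assume $b\neq0$, so that some clock can appear in the bispectrum. The rephasing $f_{I\pm}\to e^{\pm i\beta_I}f_{I\pm}$ preserves (9)–(14) and leaves $X_{IJ}$ unchanged. We use it to make $F$ real.

Put $F_\pm=D^{\pm1/2}F$ and $\ell=F_++iF_-$. By (12), $\ell_I=\sqrt P\,F_I^2/b_I$ if $b_I\ne0$, and $\ell_I=0$ otherwise. Eq. (10) then gives

$$\sum_{I,J}F_I^2F_J^2\,(X_{IJ}-1)=\ell^TG\bar Z\ell ,$$

where the sum runs over the fields with $b_I\ne0$.

Eqs. (11) and (14) give $ZF_+=iF_-$ and $\bar ZF_+=-iF_-$. Thus $\ell=(1+Z)F_+$ and $\bar\ell=(1+\bar Z)F_+$, so that $\ell-Z\bar\ell=(1-Z\bar Z)F_+$. Since $Z$ is symmetric,

$$\ell^TG\bar Z\ell-\ell^\dagger ZG\bar Z\ell=(\ell-Z\bar\ell)^TG\bar Z\ell=F_+^T\bar Z\ell=|F_-|^2-i|F|^2 . \tag{22}$$

It remains to bound the Hermitian form on the left. By (11),

$$ZG\bar Z=D^{-1/2}S\,\big(D-\bar SD^{-1}S\big)^{-1}\,\bar SD^{-1/2}.$$

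Because $\bar S=S^{-1}$, the spectrum of $D-\bar SD^{-1}S$ lies between $2\sinh\pi\mu_{\min}$ and $2\sinh\pi\mu_{\max}$. Also $|D^{-1/2}\ell|^2=\sum_IF_I^2(1+e^{-2\pi\mu_I})$. Now use the identity

$$e^{-\pi\mu}+\frac{1+e^{-2\pi\mu}}{2\sinh\pi\mu}=\frac1{\sinh\pi\mu},$$

replacing every $\mu_I$ by $\mu_{\max}$ for the lower bound and by $\mu_{\min}$ for the upper bound. This yields

$$\frac{|F|^2}{\sinh\pi\mu_{\max}}\le|F_-|^2+\ell^\dagger ZG\bar Z\ell\le\frac{|F|^2}{\sinh\pi\mu_{\min}} .$$

The middle expression therefore equals $|F|^2/\sinh\pi\mu_*$ for some $\mu_*$ between $\mu_{\min}$ and $\mu_{\max}$. Dividing by $|F|^4$ gives our main result:

$$\boxed{\ \sum_{I,J}\rho_I\rho_J\,X_{IJ}=1+\xi\,\big(1-i\sinh\pi\mu_*\big),\qquad \xi>0,\quad \mu_{\min}\le\mu_*\le\mu_{\max}.\ } \tag{23}$$

Here $\xi=1/(|F|^2\sinh\pi\mu_*)$. The weights $\rho_I=|F_I|^2/|F|^2\propto|b_I|^2\cosh\pi\mu_I$ are nonnegative and sum to one.

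The weights are not needed to test (23). It says that the convex hull of the measured $X_{IJ}$ must meet a wedge in the complex plane, with apex at $1$, that depends only on the frequencies. In particular,

$$\max_{I,J}|X_{IJ}|\ge\max_{I,J}\operatorname{Re}X_{IJ}>1 . \tag{24}$$

This is a Suyama–Yamaguchi inequality for clock signals.

For $N=1$ the wedge is a single ray. Writing $X=|X|e^{-i\vartheta}$ and eliminating $\xi$, we obtain

$$\boxed{\ |X|=\Big(\cos\vartheta-\frac{\sin\vartheta}{\sinh\pi\mu}\Big)^{-1},\qquad 0<\vartheta<\arctan(\sinh\pi\mu).\ } \tag{25}$$

Every quantity in (25) is an observable.

### 3.4 One Massive Field with General Sound Speeds

We now locate the model of [4] on this ray. Take $N=1$ and $\kappa>0$. Rescale lengths so that $C=\operatorname{diag}(r^2,1)$, where $r=c_\phi/c_\sigma$.

The sum $\sum_j(Ru_j,Ru_j)$ has the same value in every orthonormal basis of $L$. Call it $2+s^2$. Consider the basis made of $v/\sqrt P$ and a unit vector of $L_0$. Since $R^2=1$ and $\dim L_0=1$, the reflection multiplies the second vector by a phase. Since $v-Rv$ is orthogonal to $v$, Eqs. (4) and (13) give

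$$s^2=2|F|^2\sinh\pi\mu=\frac{2|b|^2}{P}\sinh2\pi\mu . \tag{26}$$

Thus $\xi=2/s^2$. We evaluate the same sum in the early-time basis, using the Laplace representation of the modes found in [9, 10].

In this subsection a prime denotes the derivative with respect to the argument. Set $\sigma=z^2\chi$ and $\phi=(\psi-z\psi')/r^2$. Eq. (3) holds if

$$\psi''+r^2\psi=-\kappa r^2\chi,\qquad (z^2\chi')'+(z^2+E)\chi+\kappa\psi=0,\qquad E=\mu^2+\tfrac14 .$$

Substitute

$$\chi=\int_\Gamma dt\,e^{itz}g(t),\qquad \psi=\kappa r^2\int_\Gamma dt\,\frac{e^{itz}g(t)}{t^2-r^2}.$$

Two integrations by parts give

$$\big[(t^2-1)g'\big]'+\Big[E+\frac{\kappa^2r^2}{t^2-r^2}\Big]g=0, \tag{27}$$

which is a Heun equation in $t^2$. For $r\ne1$ its exponents are $(0,0)$ at $t=1$ and $(0,1)$ at $t=r$. There are two positive-frequency solutions.

- For $w_1$, the contour runs from $1$ to $i\infty$. The kernel $g_1$ is holomorphic at $t=1$, with $g_1(1)=1$. There is no boundary term.
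- For $w_r$, the contour runs from $r$ to $i\infty$. The kernel has $g_r(r)=0$ and $g_r'(r)=\kappa/(1-r^2)$. We add $e^{irz}$ to $\psi$, which cancels the boundary term $(r^2-1)g_r'(r)e^{irz}$.

At large $z$ the endpoints dominate. They give $\sigma\simeq ize^{iz}$ for $w_1$ and $\phi\simeq-ize^{irz}/r$ for $w_r$. In each case the other component is smaller by $1/z$. Hence $w_1/\sqrt2$ and $\sqrt{r/2}\,w_r$ are orthonormal.

For $z=iy$, lay the contours just above the real axis. The mode with the larger speed meets no further singular point, so it is real and fixed by $R$. The other mode acquires an imaginary part only at and beyond the second singular point. This part is a solution decaying at the faster rate, so it is a multiple of the faster mode.

If $r>1$, the multiple follows from the pole in $\psi$. It gives $\operatorname{Im}\psi\simeq-\frac\pi2\kappa r\,g_1(r)e^{-ry}$ for $w_1$, while the cut beyond $t=r$ is smaller by $1/y$.

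If $r<1$, the constant Wronskian $(t^2-1)(g_1g_r'-g_1'g_r)$ equals $-\kappa g_1(r)$, as one sees at $t=r$. Near $t=1$, therefore, $g_r=-\frac\kappa2g_1(r)\,g_1(t)\ln(1-t)$ plus a real holomorphic function. It follows that $\operatorname{Im}g_r=\frac\pi2\kappa g_1(r)\,g_1(t)$ for $t>1$.

In the two cases,

$$w_1-Rw_1=-i\pi\kappa r\,g_1(r)\,w_r\quad(r>1),\qquad w_r-Rw_r=i\pi\kappa\,g_1(r)\,w_1\quad(r<1). \tag{28}$$

After normalization, both give $s^2=\pi^2\kappa^2r\,g_1(r)^2$. Thus $s$ is the Stokes multiplier between the two modes, and

$$\boxed{\ X=1+\frac{2\,(1-i\sinh\pi\mu)}{s^2},\qquad s=\pi\kappa\sqrt r\;g_1(r).\ } \tag{29}$$

At $r=1$, loops around $t=1$ with $g\sim(t-1)^{\mp i\kappa/2}$ give orthonormal modes $u_\pm\simeq\frac12(1,\pm i)\,z^{1\pm i\kappa/2}e^{iz}$. They satisfy $Ru_\pm=-e^{\mp\pi\kappa/2}u_\mp$. Hence $s=2\sinh(\pi\kappa/2)$ and

$$X=\frac{\cosh\pi\kappa-i\sinh\pi\mu}{\cosh\pi\kappa-1}.$$

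The modulus is (1), in agreement with [11].

A single series covers all $r$. With $x=(t^2-1)/(r^2-1)$ and $h=\sqrt t\,g_1$, Eq. (27) becomes

$$(xh')'=\frac{\kappa^2-\delta(x)}{4(1-x)}\,h,\qquad \delta=(r^2-t^2)\Big(\frac{m^2-9/4}{t^2}-\frac3{4t^4}\Big).$$

Iterating from $h(0)=1$ gives

$$s=\pi\kappa\sum_{n\ge0}h_n,\qquad h_n=\int_{0<x_n<\dots<x_1<x_0=1}\ \prod_{l=1}^n\ln\frac{x_{l-1}}{x_l}\;\frac{\kappa^2-\delta(x_l)}{4(1-x_l)}\,dx_l . \tag{30}$$

For $\delta=0$ the solution is $h={}_2F_1(\frac{i\kappa}2,-\frac{i\kappa}2;1;x)$. Gauss's formula then gives $h_n=(\pi\kappa/2)^{2n}/(2n+1)!$, so (30) includes the case $r=1$. The logarithms are positive, so with $\Lambda=\max_{0\le x\le1}|\delta|$ we have in general

$$|h_n|\le\frac{\big[\pi^2(\kappa^2+\Lambda)/4\big]^n}{(2n+1)!}. \tag{31}$$

The series therefore converges for every mass, mixing and speed ratio.

### 3.5 Limits and Blind Spots

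**Weak mixing.** As $\kappa\to0$, $g_1$ becomes the Legendre function $P_{-1/2+i\mu}$. This matches [4], whose soft mixed propagator is proportional to $C_\nu^r=\sqrt{2\pi}\,P_{\nu-1/2}(r)/\cos\pi\nu$ with $\nu=i\mu$.

**Strong mixing.** Fix $m$ and $r$, so that $\Lambda$ is fixed. For $\kappa^2>\Lambda$, each $h_n$ lies between its $\delta=0$ values with $\kappa^2$ replaced by $\kappa^2\pm\Lambda$. Hence $s=e^{\pi\kappa/2}[1+O(1/\kappa)]$. Since $\mu=\kappa+O(1/\kappa)$,

$$X=1-i+O(1/\kappa)\qquad\text{for every } m \text{ and } r. \tag{32}$$

The limit $|X|\to\sqrt2$, found at equal speeds in [11], thus holds for all speeds, with phase $\vartheta\to\pi/4$.

**Slower inflaton.** For $r<1$, integrating (27) gives

$$g_1(t)=1+\int_t^1\frac{dt_1}{1-t_1^2}\int_{t_1}^1dt_2\Big[E+\frac{\kappa^2r^2}{t_2^2-r^2}\Big]g_1(t_2).$$

The kernel is positive, so $g_1(r)$ is a power series in $\kappa^2$ with positive coefficients. At fixed $\mu$ and $r\le1$, $s$ therefore increases strictly from $0$ to $\infty$ with $\kappa$. In this sweep $m^2=\mu^2+\frac94-\kappa^2$ is allowed to be negative.

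Thus $b$ never vanishes, and each point of the ray (25) corresponds to exactly one $\kappa$. It also follows that the constant $1$ in (24) is optimal.

**Faster inflaton.** Fix $r>1$ and $\kappa$, and regard $s$ as a function of $E$. Since $m^2-\frac94=E-\frac14-\kappa^2$, Eq. (31) shows that $s$ is entire of order at most $1/2$.

At $E=0$ the factor $\kappa^2-\delta$ is positive, and it increases linearly with $-E$. By (30), every Taylor coefficient of $s$ in $-E$ is then positive, so $s$ is not a polynomial. Hadamard's factorization theorem gives it infinitely many zeros.

At a zero, $g_1$ is holomorphic at both $t=1$ and $t=r$. Multiplying (27) by $\bar g_1$ and integrating gives

$$E\int_1^r|g_1|^2dt=\int_1^r\Big[(t^2-1)|g_1'|^2+\frac{\kappa^2r^2}{r^2-t^2}|g_1|^2\Big]dt .$$

The zeros are therefore real, exceed $\kappa^2r^2/(r^2-1)$, and tend to $+\infty$.

At these masses $b=0$ by (26). The clock signals (17) and (19) then vanish at every order of the soft expansion and for every interaction. At weak mixing these blind spots are the zeros of $C_\nu^r$, and we have shown that no amount of mixing removes them. A non-monotonic dependence of the squeezed amplitude on $r$ was also observed in [10].

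The collapsed signal survives. At $b=0$, Eqs. (10) and (11) give

$$|M|=\frac1{2\sinh\pi\mu},$$

which is exactly the value for an unmixed field.

We check that the vertex (15) also survives. At a blind spot $v=Rv$, so $\mathcal G_+=\mathcal G_-\equiv\mathcal G$. With $\Delta=\frac32+i\mu$, the value of $q^{-\Delta}V_+$ at $q=0$ is a nonzero multiple of

$$\cos\frac{\pi\Delta}2\int_0^\infty dy\,y^{\Delta-4}\,\mathcal G(k_1y)\,\mathcal G(k_2y).$$

The $\sigma$ component of $\mathcal G$ is not identically zero, because $\sigma\equiv0$ in (3) forces $p\equiv\phi\equiv0$. Let $\hat{\mathcal G}$ be its Mellin transform. The Mellin transform of the integral with respect to $k_1$ is proportional to $\hat{\mathcal G}(w)\,\hat{\mathcal G}(\Delta-3-w)$ on the strip $-\frac32<\operatorname{Re}w<0$.

This is a product of two nonzero analytic functions, so it is not identically zero. By (16), $V_+$ cannot vanish on any open set of squeezed triangles. The term of frequency $2\mu$ in (20) is therefore present.

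## 4 Discussions

The near-equality between the collapsed signal and the squared bispectrum signal, noticed in [4], is an exact factorization at any mixing and any sound speeds. Its coefficient depends on the model, but only along the ray (25) for one heavy field, and subject to (23) for several.

A joint measurement would therefore do two things. The frequency, amplitude ratio and relative phase test the single-heavy-field hypothesis with no adjustable parameter. The position on the ray then gives $s^2$, which fixes one combination of the mixing and the speed ratio through (30). The amplitude ratio alone determines $\kappa$ only after $r$ is specified. When $c_\phi>c_\sigma$, a search in the bispectrum can also miss a field that shows up in the collapsed trispectrum.

The derivation assumes a de Sitter background, constant couplings, a shift-symmetric inflaton, heavy scalars and the Bunch–Davies state. It does not cover loops, slow-roll corrections, additional light fields or fields with spin. For $N>1$ it constrains a convex combination of the $X_{IJ}$ and not each one separately. We have not assessed detectability, and the estimates in [11] place the collapsed oscillation below present CMB sensitivity in the cases studied there.

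It would be interesting to repeat the reflection argument in the non-inflationary backgrounds of [3]. The relative phase of the two clock signals might then give a further test of the expansion history.

## References

[1] X. Chen and Y. Wang, arXiv:0909.0496; arXiv:0911.3380.

[2] N. Arkani-Hamed and J. Maldacena, arXiv:1503.08043.

[3] X. Chen, M. H. Namjoo and Y. Wang, arXiv:1509.03930.

[4] X. Chen, W. Z. Chua, Y. Guo, Y. Wang, Z.-Z. Xianyu and T. Xie, "Quantum Standard Clocks in the Primordial Trispectrum," arXiv:1803.04412.

[5] X. Chen, Y. Wang and Z.-Z. Xianyu, arXiv:1703.10166.

[6] H. An, M. McAneny, A. K. Ridgway and M. B. Wise, arXiv:1706.09971.

[7] J. Huenupi, C. Muñoz, G. A. Palma and S. Sypsas, arXiv:2606.18248; arXiv:2607.14529.

[8] X. Wang, Y. Wang and Y. Zhao, arXiv:2607.14891; L. Pinol, arXiv:2609.38167; X. Chen and Z.-Z. Xianyu, arXiv:2611.15660.

[9] N. Belrhali, A. Poisson and S. Renaux-Petel, arXiv:2608.23243.

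[10] J. Huenupi, G. A. Palma and S. Sypsas, "Strongly mixed cosmological collider at unequal sound speeds," arXiv:2610.02138.

[11] T. Ahmed, S. Banik and S. M. Hasan, "The Trispectrum at the Cosmological Collider: Analytic Shapes and Planck Bounds," arXiv:2612.10554.

[12] T. Suyama and M. Yamaguchi, arXiv:0709.2545; K. M. Smith, M. LoVerde and M. Zaldarriaga, arXiv:1108.1805.

[13] V. Assassi, D. Baumann and D. Green, arXiv:1204.4207.

[14] D. Green, Y. Huang, C.-H. Shen and D. Baumann, arXiv:2310.02490.

[15] H. Goodhew, S. Jazayeri and E. Pajer, arXiv:2009.02898.

[16] D. Stefanyszyn, X. Tong and Y. Zhu, arXiv:2309.07769; arXiv:2406.00099.

[17] X. Tong, Y. Wang and Y. Zhu, arXiv:2112.03448; Z. Qin and Z.-Z. Xianyu, arXiv:2205.01692.

[18] W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations* (Interscience, 1965), §12.

[19] K. M. Watson, Phys. Rev. **95** (1954) 228.
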